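# A short local proof of the non-generic branching law for U(3) × U(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haan determined which tempered representations of a p-adic U(2) are quotients of Rogawski's non-tempered representations of U(3). We reprove his theorem from Tate's local functional equation, the standard formulas for the Weil representation, and the identities that define the Langlands–Vogan labels. We use no case of the Gan–Gross–Prasad conjecture, and we do not quote Howe duality, epsilon dichotomy, or any theorem on the parameters of theta lifts. All root numbers come from one observation: after a partial Fourier transform, Tate's functional equation is the interchange of two variables.

## 1. The theorem

Let $E/F$ be a quadratic extension of non-archimedean local fields of characteristic 0, with any residue characteristic. Write $N$ for the norm, $E^1$ for its kernel, $\omega$ for the associated quadratic character of $F^\times$, and $|\cdot|$ for the normalized absolute value of $E$. Fix $\delta\ne0$ of trace zero and a nontrivial additive character $\psi$ of $F$. Put
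$$\psi^E(x)=\psi(\tfrac12\operatorname{Tr}\delta x),\qquad \psi^E_2(x)=\psi^E(2x).$$

A character $\alpha$ of $E^\times$ is *conjugate-symplectic* if $\alpha|_{F^\times}=\omega$. It is then unitary, and $\alpha(\bar x)=\alpha(x)^{-1}$. Put $\varepsilon(\alpha)=\varepsilon(\frac12,\alpha,\psi_2^E)$. Fix one such character $\chi$, and let $\chi_1=\chi|_{E^1}$. For a character $\lambda$ of $E^1$ put
$$\lambda_E(x)=\lambda(x/\bar x),\qquad \varepsilon_\lambda=\varepsilon(\lambda_E\chi^{-1}).$$
Then $(\chi_1)_E=\chi^2$. By Hilbert 90, $\lambda\mapsto\lambda_E\chi^{-1}$ is a bijection onto the conjugate-symplectic characters.

Hermitian forms are linear in the first variable. For $a\in F^\times$, let $L_a$ be the line with form $ax\bar y$, and let $aV$ be $V$ with its form multiplied by $a$. Thus $U(aV)=U(V)$. The two relevant pairs of spaces are
$$V_2^s=L_d\oplus L_{-1}\ \subset\ V_3^s=V_2^s\oplus L_1,\qquad s=\omega(d)=\pm1.$$
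The plane $V_2^+$ is hyperbolic and $V_2^-$ is anisotropic.

Fix a character $\nu$ of $E^1$. The non-generic parameter
$$\phi^n=\chi|\cdot|^{1/2}\oplus\nu_E\oplus\chi|\cdot|^{-1/2}$$
has one representation $\pi_s$ on each $U(V_3^s)$, with label $s$. It is the Langlands quotient of $\operatorname{Ind}(\chi|\cdot|^{1/2}\otimes\nu)$, or equivalently the unique irreducible subrepresentation of $\operatorname{Ind}(\chi|\cdot|^{-1/2}\otimes\nu)$. Here Ind is normalized induction from a Borel subgroup.

If $\eta$ is the label of a member of a Vogan packet $\Pi_\phi$, we write $\eta(\beta)$ for its value on the generator attached to a summand $\beta$ of $\phi$.

**Theorem.** *Let $\phi$ be any L-parameter for $U(2)$, and put*
$$M(\phi)=\sum_{s=\pm1}\ \sum_{\tau\in\Pi_\phi\cap\operatorname{Irr}U(V_2^s)}\dim\operatorname{Hom}_{U(V_2^s)}(\pi_s,\tau).$$

1. *If $\phi$ is not of the form $\beta\oplus\chi$ with $\beta$ conjugate-symplectic, then $M(\phi)=0$.*
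2. *If $\phi=\beta\oplus\chi$, where $\beta=\chi$ is allowed, then $M(\phi)=1$. The contributing pair $(\pi_s,\tau)$ is given by*
$$\eta_\tau(\beta)=\varepsilon(\nu_E\beta^{-1}),\qquad \eta_\tau(\chi)=\varepsilon(\nu_E\chi^{-1}),\qquad s=\eta_\tau(\beta)\,\eta_\tau(\chi).$$

The parameters $\beta\oplus\chi$ are those that come from theta lifts from $U(1)$. For tempered $\phi$, this is the Main Theorem of [H1], with the recipes in (4.1) and Proposition 4.6 there. Haan's characters are $\phi_1=\nu_E\chi^2$ and $\phi_2=\beta\chi$. As in [H1], one passes to $\operatorname{Hom}(\pi_s\otimes\pi',\mathbb C)$ by putting $\tau=\pi'^\vee$.

Haan's Theorem 4.1 also treats a tempered parameter of $U(3)$. That case is not part of his Main Theorem, and we recover it in §7.

### Previous proofs

Haan combines a see-saw identity with the following results.

- Howe duality, and the description of Weil representations of $U(3)$ going back to Gelbart and Rogawski [GR].
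- Epsilon dichotomy for $U(1)$, which is the rank one Fourier–Jacobi case of the Gan–Gross–Prasad conjecture. It is due to Moen [Mo] and Rogawski [R2], with other proofs in [HKS] and [MS].
- The parameters and labels of theta lifts from $U(1)$ to $U(2)$. He takes these from Gan and Ichino [GI], whose proof uses Arthur's multiplicity formula. This low rank case is also treated in [GGP2, §8].

For the tempered parameter he also uses Beuzart-Plessis's theorem [BP]. He extends the method to higher rank in [H2].

The theorem is now an instance of the non-tempered conjecture of [GGP3]. Chen, Chong and Wang [CCW] have recently proved the direction "relevance implies period", which contains part 2, and the converse for co-tempered parameters and in some other cases. They use the tempered conjecture and assume certain expected properties of A-packets.

### What is new

The contribution is the proof. We keep the see-saw, which here is the decomposition of a tensor product under a compact centre. The results quoted around it are replaced by short direct arguments based on one lemma of Fourier analysis on $F$. Part (a) of that lemma gives epsilon dichotomy, and part (b) gives the parameters and labels on both forms of $U(2)$. There is no globalization, no evaluation of a Gauss sum or Weil index, and no division into cases by ramification.

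The statements of Propositions 2–5 are known from the works above and [MVW]. The formula in Lemma 1(b) is essentially due to Prasad and Saito [P1, P2], and Saito [S] related Prasad's results to epsilon dichotomy. Doubling (as in [HKS]), partial Fourier transforms and the Kirillov model argument are classical tools.

## 2. What we assume

We use Witt's theorem, local class field theory and basic smooth representation theory. The last includes the local constancy and linear independence of irreducible characters $\Theta_\tau$ on the regular set. The remaining inputs are as follows.

### Tate's functional equation [T]

Let $\alpha$ be conjugate-symplectic, and put $Z(\Phi)=\int_E\Phi(x)\alpha(x)|x|^{-1/2}dx$ for $\Phi\in C_c^\infty(E)$. For a nontrivial additive character $\psi_0$ of $E$ and its self-dual measure, put $\Phi^\sharp(x)=\int\Phi(x')\psi_0(\bar xx')dx'$. Since $\alpha^{-1}$ is the Galois conjugate of $\alpha$, the L-factors at $\frac12$ cancel, and
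$$Z(\Phi^\sharp)=\varepsilon(\tfrac12,\alpha,\psi_0)\,Z(\Phi).\tag{1}$$
Replacing $\psi_0(x)$ by $\psi_0(tx)$ multiplies the root number by $\alpha(t)$. Also $\varepsilon(\alpha)\varepsilon(\alpha^{-1})=\omega(-1)$.

### The Weil representation [MVW, Ch. 2], [K], [HKS]

For a Hermitian space $V$, let $S_V$ be the irreducible smooth Heisenberg module with operators
$$\rho(v)\rho(v')=\psi^E(\langle v,v'\rangle)\rho(v+v').$$
The character $\chi$ determines a smooth representation $\Omega_V$ of $U(V)$ on $S_V$, with $\Omega_V(g)\rho(v)=\rho(gv)\Omega_V(g)$. It is compatible with isometries and has two further properties.

**(W1)** $\Omega_{V\oplus V'}$ restricts to $\Omega_V\boxtimes\Omega_{V'}$ on $S_{V\oplus V'}=S_V\otimes S_{V'}$.

**(W2)** Let $V=X\oplus V_0\oplus Y$, with $X,Y$ dual isotropic subspaces orthogonal to $V_0$. Then $S_V=C_c^\infty(Y,S_{V_0})$, and $\rho(Y)$ acts by translations. Evaluation at zero, $\ell(f)=f(0)$, satisfies
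$$\ell\rho(x+v_0)=\rho(v_0)\ell,\qquad \ell\,\Omega_V(p)=\chi(t)|t|^{1/2}\,\Omega_{V_0}(p_0)\,\ell .$$
Here $x\in X$, $v_0\in V_0$, the element $p$ stabilizes $X$, $t=\det(p|_X)$, and $p_0$ is induced by $p$ on $X^\perp/X=V_0$. For $V_0=0$ we have $S_{V_0}=\mathbb C$.

Consequently, if $p^{-1}y=x+v_0+y'$, then
$$(\Omega_V(p)f)(y)=\chi(t)|t|^{1/2}\,\psi^E(-\langle x,y'\rangle)\,\Omega_{V_0}(p_0)\rho(v_0)f(y').\tag{2}$$

Write $\Omega_V[\mu]$ for the subspace on which the compact centre $E^1$ acts by $\mu$. As a representation of $U(V)$, $\Omega_{aV}$ depends only on $\omega(a)$.

### The labels for U(2) [R1], [Mok], [KMSW]

The following properties of the local Langlands correspondence specify the packets and labels that appear in the theorem. Our conventions are those of [GGP1] and [GI, §2], which [H1] also follows.

**(L1)** Let $e,e'$ be an isotropic basis of $V_2^+$ with $\langle e,e'\rangle=1$. Let $n_b$ fix $e$ and send $e'$ to $e'+(b/\delta)e$. The trivial label in $\Pi_{\beta\oplus\chi}$ belongs to the unique member that is generic for $n_b\mapsto\psi(b)$.

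**(L2)** $\Pi_{\chi\oplus\chi}$ consists of the two constituents of $\operatorname{Ind}\chi$ on $U(V_2^+)$.

**(L3)** If $\beta\neq\chi$, then $\Pi_{\beta\oplus\chi}$ has two members on each $U(V_2^s)$, with $\eta(\beta)\eta(\chi)=s$. The sum $D_s=\sum\eta_\tau(\beta)\Theta_\tau$ over these two members satisfies the endoscopic character identity for $U(1)\times U(1)$. Explicitly, $D_s$ vanishes at regular elements whose eigenvalues are not in $E^1$. If $V_2^s=L_{a_1}\oplus L_{a_2}$ and $t_i=x_i/\bar x_i$ with $t_1\neq t_2$, then
$$D_s(t_1,t_2)=\frac{c}{|t_1-t_2|^{1/2}}\sum_{(i,j)=(1,2),(2,1)}\omega\Big(a_j\,\frac{x_i\bar x_j-\bar x_ix_j}{\delta}\Big)\beta(x_i)\chi(x_j).\tag{3}$$
The constant $c\ne0$ is independent of $s,a_1,a_2$. We will not need its value.

Formula (3) is the identity of [KMSW, Theorem 1.6.1] for the element that acts by $-1$ on the summand $\chi$. The Kottwitz sign of $U(V_2^s)$ is $s$, which turns $\eta(\chi)$ into $\eta(\beta)$. The transfer factor is that of Labesse and Langlands [LL]; see [W] or [BP, §3] for unitary groups.

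## 3. The Fourier lemma

On $F$ put $\hat g(u)=\int g(b)\psi(bu)\,db$, with the self-dual measure. The Cayley map
$$z_b=\frac{b+\delta}{b-\delta}$$
identifies $F$ with $E^1\setminus\{1\}$, and Haar measure on $E^1$ with a multiple of $|b+\delta|^{-1}db$. Hence
$$(J\varphi)(b)=\varphi(z_b)\,\chi(b+\delta)^{-1}|b+\delta|^{-1/2}$$
is a scalar multiple of a unitary isomorphism $L^2(E^1)\to L^2(F)$. Put $P_\pm=\{u\in F^\times:\omega(-2u)=\pm1\}$.

The lemma is a p-adic analogue of the splitting of $L^2$ of the circle into two Hardy spaces.

**Lemma 1.**

(a) *Each $\varepsilon_\lambda$ is a sign. The functions $\widehat{J\lambda}$ with $\varepsilon_\lambda=\pm1$ form an orthogonal basis of $L^2(P_\pm)$.*

(b) *For an open subgroup $\Gamma\subset E^1$ put $k_\Gamma(z)=\sum_{\lambda|_\Gamma=1}\varepsilon_\lambda\lambda(z)$. There is a constant $C$ such that, for each $z\ne\pm1$ and all sufficiently small $\Gamma$,*
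$$k_\Gamma(z)=C\,\chi(1-z)\,|1-z|^{-1/2}.$$

*Proof.* (a) Put $\alpha=\lambda_E\chi^{-1}$ and $h=J\lambda$, so that $h(b)=\alpha(b+\delta)|b+\delta|^{-1/2}$. Take $\psi_0(b+y\delta)=\psi(y)$, whose self-dual measure is $db\,dy$. We have $\psi_0(x)=\psi_2^E(x/(2\delta^2))$, and $-\delta^2$ is a norm. So the root number in (1) is $\omega(-2)\varepsilon_\lambda$.

For $g_1,g_2\in C_c^\infty(F^\times)$ let $\Phi(b+y\delta)=\hat g_1(b)g_2(y)$. Since
$$\psi_0\big((b-y\delta)(b'+y'\delta)\big)=\psi(by'-yb'),$$
we get $\Phi^\sharp(b+y\delta)=\hat g_2(b)g_1(y)$. Thus $\sharp$ interchanges $g_1$ and $g_2$.

Now $\alpha(b+y\delta)|b+y\delta|^{-1/2}=\omega(y)|y|_F^{-1}h(b/y)$. Plancherel's formula in $b$ gives
$$Z(\Phi)=\iint g_1(t)g_2(y)\,\omega(y)\,\hat h(ty)\,dt\,dy.$$
Therefore (1) says that
$$\omega(t)\,\hat h(ty)=\omega(-2)\,\varepsilon_\lambda\,\omega(y)\,\hat h(ty)\quad\text{almost everywhere.}$$
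As $\hat h\neq0$, the number $\varepsilon_\lambda$ is a sign and $\hat h\in L^2(P_{\varepsilon_\lambda})$. This proves (a), because all the $\widehat{J\lambda}$ together form an orthogonal basis of $L^2(F)=L^2(P_+)\oplus L^2(P_-)$.

(b) By (a), $J$ carries the operator $\lambda\mapsto\varepsilon_\lambda\lambda$ to the Fourier multiplier $\omega(-2u)$. On $C_c^\infty(F)$ this multiplier is convolution with a distribution. By homogeneity, that distribution is a multiple of $\omega(b)|b|_F^{-1}$ on $F^\times$.

Apply the operator to
$$\varphi(z)=\sum_{\lambda|_\Gamma=1}\lambda(-z)=[E^1:\Gamma]\,1_{-\Gamma}(z).$$
The result is $k_\Gamma(-z)$. As $\Gamma$ shrinks, the support of $J\varphi$ shrinks to $0$, and $\int J\varphi$ is eventually constant. So for fixed $b\ne0$ and small $\Gamma$,
$$k_\Gamma(-z_b)\,\chi(b+\delta)^{-1}|b+\delta|^{-1/2}=C'\,\omega(b)|b|_F^{-1},$$
with $C'$ independent of $b$ and $\Gamma$. Since $1+z_b=2b/(b-\delta)$, this is the asserted formula at $z=-z_b$. ∎

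## 4. Irreducibility and dichotomy

### Anisotropic spaces

Let $V$ be anisotropic of dimension $n$, and put $q(v)=\langle v,v\rangle$. In $V\oplus(-V)$ write $v^\pm=(v,\pm v)$. Apply (W1) and (W2) with $X=\{v^+\}$ and $Y=\{v^-\}$. This gives
$$S_V\otimes S_{-V}=C_c^\infty(V).$$
Write $\Omega$ for the Weil representation on this space. The functional $\ell$ is invariant under $\rho(v)\otimes\rho(v)$. It is therefore a nondegenerate pairing of $S_V$ with $S_{-V}$, since its two kernels are proper Heisenberg submodules.

The element $w=(1,-1)$ interchanges $X$ and $Y$. So $\ell\,\Omega(w)$ is translation invariant, and is a nonzero multiple of $\int_V$. Let $n_b$ fix $X$ and send $v^-$ to $v^-+(b/\delta)v^+$. By (2), it acts as multiplication by $\psi(2bq(v))$. The identity
$$(z_b,1)\big(v^--(b/\delta)v^+\big)=-\frac{b+\delta}{\delta}\,v^+$$
shows that $(z_b,1)=p\,w\,n_b$, where $p$ acts on $X$ by the scalar $-(b+\delta)/\delta$. Hence, for a constant $c_V\neq0$,
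$$\ell\big(\Omega(z_b,1)f\big)=c_V\,\chi(b+\delta)^n|b+\delta|^{n/2}\int_Vf(v)\,\psi(2bq(v))\,dv.\tag{4}$$

**Proposition 2.** *If $V$ is anisotropic, then $\Omega_V[\mu]$ is zero or irreducible.*

*Proof.* Otherwise, since $U(V)$ is compact, $\Omega_V[\mu]$ contains a reducible finite-dimensional subrepresentation $A$. By nondegeneracy and complete reducibility, $\ell$ pairs $A$ perfectly with a subrepresentation $A'$ of $\Omega_{-V}$. Under the diagonal $U(V)$ we have $A\otimes A'\cong\operatorname{End}(A)\otimes(\chi\circ\det)$, and $\ell$ becomes the trace.

Since $A$ is reducible, it has a nonzero equivariant endomorphism of trace zero. Let $f\in C_c^\infty(V)$ correspond to it. By (2), $f$ is a $U(V)$-invariant function. By Witt's theorem $f=f_0\circ q$, with $f_0$ bounded and measurable.

The left side of (4) is $\mu(z_b)\ell(f)=0$. So the finite measure $q_*(f\,dv)$ has zero Fourier transform, and vanishes. Integrating $\bar f_0$ against it gives $\int f\bar f\,dv=0$, a contradiction. ∎

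**Proposition 3.** *The space $\Omega_{L_a}[\lambda]$ has dimension 1 if $\varepsilon_\lambda=\omega(a)$, and is zero otherwise.*

*Proof.* The dimension is at most 1 by Proposition 2. By nondegeneracy, the functions $\varphi_f(z)=\ell(\Omega(z,1)f)$ are exactly the linear combinations of the characters that occur in $\Omega_{L_a}$. Formula (4) reads
$$J\varphi_f(b)=c_V\int_Ef(v)\,\psi(2ab\,Nv)\,dv.$$
So $\widehat{J\varphi_f}(u)\,du$ is the push-forward of $c_Vf\,dv$ under $r(v)=-2aNv$. We have $r(E^\times)=P_{\omega(a)}$, and $r_*(dv)$ is a constant multiple of $du$ on this set.

Thus all the $\widehat{J\varphi_f}$ lie in $L^2(P_{\omega(a)})$. Taking $f=g\circ r$ shows that they include every $g\in C_c^\infty(P_{\omega(a)})$. The $\widehat{J\lambda}$ for which $\lambda$ occurs therefore have closed span $L^2(P_{\omega(a)})$. Now compare with Lemma 1(a). ∎

### Isotropic spaces

**Proposition 4.** *Let $V=Ee\oplus V_0\oplus Ee'$ as in (W2), with $\langle e,e'\rangle=1$ and $\dim V_0\le1$. Then every $\Omega_V[\mu]$ is nonzero and irreducible. Moreover:*

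(a) *If $V_0=0$, then $\Omega_V[\mu]$ is generic for $n_b\mapsto\psi(b)$, and $\Omega_V[\chi_1]$ embeds in $\operatorname{Ind}\chi$.*

(b) *If $\dim V_0=1$ and $\nu$ occurs in $\Omega_{V_0}$, then $\Omega_V[\nu\chi_1]$ embeds in $\operatorname{Ind}(\chi|\cdot|^{-1/2}\otimes\nu)$.*

*Proof.* Identify $Y=Ee'$ with $E$. Let $m(t,h)=\operatorname{diag}(t,h,\bar t^{-1})$, and let $n_b$ be as in (L1), acting trivially on $V_0$. For $v\in V_0$, let $u_v$ be the unipotent element fixing $e$ with $u_v^{-1}e'=e'+v-\frac12\langle v,v\rangle e$. By (2), these three elements send $f\in C_c^\infty(E,S_{V_0})$ respectively to
$$\chi(t)|t|^{1/2}\Omega_{V_0}(h)f(\bar ty),\qquad \psi(bNy)f(y),\qquad \rho(yv)f(y).\tag{5}$$

Let $S_0=\{f\in\Omega_V[\mu]:f(0)=0\}$. It is nonzero because $E^1$ acts freely on $E^\times$. Since the centre $\{m(z,z)\}$ is compact, $\ell$ identifies $\Omega_V[\mu]/S_0$ with $\Omega_{V_0}[\mu\chi_1^{-1}]$. This quotient has dimension at most 1.

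We claim that every nonzero subrepresentation $A$ of $\Omega_V[\mu]$ contains $S_0$. For $y\neq0$, the space $\{f(y):f\in A\}$ is a Heisenberg submodule of $S_{V_0}$, by the action of the $u_v$. It is independent of $y$, by the action of the $m(t,1)$. So it is all of $S_{V_0}$.

Given $f'\in S_0$ and $y\ne0$, choose $f\in A$ with $f(y)=f'(y)$. By local constancy and the central character, $f=f'$ on the inverse image under $N$ of a neighbourhood of $Ny$. By averaging over the $n_b$, we see that $A$ is stable under multiplication by $g\circ N$ for any $g\in C_c^\infty(F)$. A finite partition of $N(\operatorname{supp}f')$ into small compact open sets now gives $f'\in A$. This proves the claim.

If $A$ were proper, the quotient would thus be a character of $U(V)$ with value $\chi(t)|t|^{1/2}$ at $m(t,1)$. This is impossible, because $m(t,1)$ is conjugate to its inverse for $t\in F^\times$. So $\Omega_V[\mu]$ is irreducible.

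In (a), $f\mapsto f(1)$ is the required Whittaker functional. Both embeddings follow by applying Frobenius reciprocity to $\ell$, since the modulus character of the Borel subgroup is $|t|^{\dim V-1}$. ∎

## 5. The labels on U(2)

Let $V=V_2^s=L_{a_1}\oplus L_{a_2}$ and $T=U(L_{a_1})\times U(L_{a_2})$. By (W1) and Proposition 3, $\Omega_{aV}[\mu]|_T$ is the sum of the characters $\lambda_1\boxtimes\lambda_2$ with $\lambda_1\lambda_2=\mu$, taken with multiplicities
$$\tfrac14\big(1+\omega(aa_1)\varepsilon_{\lambda_1}\big)\big(1+\omega(aa_2)\varepsilon_{\lambda_2}\big).\tag{6}$$

**Proposition 5.** *Put $\beta=\mu_E\chi^{-1}$, and assume $s=+1$ if $\beta=\chi$. Then $\Omega_{aV_2^s}[\mu]$ is the member of $\Pi_{\beta\oplus\chi}$ with*
$$\eta(\beta)=\omega(a),\qquad\eta(\chi)=s\,\omega(a).$$

*Proof.* Write $\tau_\pm$ for $\Omega_{aV}[\mu]$ with $\omega(a)=\pm1$. Each is zero or irreducible, and by (6) they have no character of $T$ in common. If $s=+1$, both are nonzero and $\tau_+$ is generic for $n_b\mapsto\psi(b)$.

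If $\beta=\chi$, then $\mu=\chi_1$ and both embed in $\operatorname{Ind}\chi$. So (L1) and (L2) finish the proof in this case. Assume now that $\beta\neq\chi$. We compute $\Theta_{\tau_+}-\Theta_{\tau_-}$ at a regular element $g$.

*Case 1: the eigenvalues of $g$ lie in $E^1$.* The eigenlines are orthogonal, so we may take $g=(t_1,t_2)\in T$. For all small $\Gamma$, the value $\Theta_{\tau_\pm}(g)$ is the trace of $g$ on the $\Gamma\times\Gamma$-fixed vectors. Indeed, this space is finite-dimensional by (6). It therefore equals the fixed space of $K=(\Gamma\times\Gamma)K'$ for any sufficiently small compact open subgroup $K'$ normalized by $T$. Averaging the locally constant function $\Theta_{\tau_\pm}$ over $gK$ gives the assertion.

By (6), the multiplicities in $\tau_+$ and $\tau_-$ differ by $\frac12\big(\omega(a_1)\varepsilon_{\lambda_1}+\omega(a_2)\varepsilon_{\lambda_2}\big)$. Take $\Gamma\subset\ker\mu$. For $t_1\neq\pm t_2$, Lemma 1(b) gives
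$$(\Theta_{\tau_+}-\Theta_{\tau_-})(g)=\frac12\sum_{(i,j)}\omega(a_j)\mu(t_i)\,k_\Gamma(t_j/t_i)=\frac{C}{2|t_1-t_2|^{1/2}}\sum_{(i,j)}\omega(a_j)\mu(t_i)\chi(1-t_j/t_i).$$
The equality of the outer terms extends to $t_1=-t_2$ by local constancy. With $t_i=x_i/\bar x_i$ we have
$$\mu(t_i)\chi(1-t_j/t_i)=\chi(\delta)\,\omega\Big(\frac{x_i\bar x_j-\bar x_ix_j}{\delta}\Big)\beta(x_i)\chi(x_j).$$
Comparing with (3), we obtain
$$(\Theta_{\tau_+}-\Theta_{\tau_-})(g)=\kappa\,D_s(g),\tag{7}$$
where $\kappa=C\chi(\delta)/(2c)$ does not depend on $s$.

*Case 2: the eigenvalues of $g$ do not lie in $E^1$.* Write $\det g=x/\bar x$ and put $\gamma=\bar xg$. Then $\gamma^*\gamma=Nx=\det\gamma$, so $\gamma+\gamma^*=\operatorname{tr}\gamma$ by Cayley–Hamilton. This scalar is self-adjoint, hence lies in $F$. So $E'=F[\gamma]$ is a quadratic étale $F$-algebra. Each unit $k$ of $E'$ commutes with $g$ and is a similitude with multiplier $N_{E'/F}k$.

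If $E'\cong E$, the eigenvalues of $\gamma$ would lie in $E$ and have norm $Nx$, which would put us in Case 1. So $E'\not\cong E$, and some unit $k$ has a multiplier $a$ with $\omega(a)=-1$. This $k$ is an isometry $aV\to V$, so conjugation by $k$ carries $\tau_+$ to $\tau_-$. As it fixes $g$, the left side of (7) vanishes. The right side vanishes by (L3).

Thus (7) holds on the whole regular set. For $s=+1$, linear independence of characters shows that $\tau_+$ and $\tau_-$ are the two members of the packet, and that $\kappa=\eta_{\tau_+}(\beta)$. By (L1), $\kappa=1$. For $s=-1$, (7) now reads $\Theta_{\tau_+}-\Theta_{\tau_-}=D_{-1}$. Linear independence again identifies $\tau_\pm$ with the member that has $\eta(\beta)=\pm1$. ∎

## 6. Proof of the theorem

Put $\sigma=\nu\chi_1$. For any $a$, (W1) gives
$$\Omega_{aV_3^s}[\sigma]\big|_{U(V_2^s)}=\bigoplus_\mu\ \Omega_{aV_2^s}[\mu]\otimes\Omega_{L_a}[\sigma\mu^{-1}].$$
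With $\beta=\mu_E\chi^{-1}$ we have $\varepsilon_{\sigma\mu^{-1}}=\varepsilon(\nu_E\beta^{-1})$. So by Proposition 3,
$$\Omega_{aV_3^s}[\sigma]\big|_{U(V_2^s)}=\bigoplus_{\mu\,:\ \varepsilon(\nu_E\beta^{-1})=\omega(a)}\Omega_{aV_2^s}[\mu].\tag{8}$$

Choose $a$ with $\omega(a)=s\,\varepsilon(\nu_E\chi^{-1})$. The space $aV_3^s$ is the sum of a hyperbolic plane and $L_{ad}$, and $\nu$ occurs in $\Omega_{L_{ad}}$ by Proposition 3. Hence $\Omega_{aV_3^s}[\sigma]=\pi_s$ by Proposition 4(b).

The condition in (8) becomes
$$s=\varepsilon(\nu_E\beta^{-1})\,\varepsilon(\nu_E\chi^{-1}).$$
Each $\beta$ satisfies it for exactly one $s$, and $\beta=\chi$ satisfies it for $s=+1$. By Proposition 5, the corresponding summand is the member of $\Pi_{\beta\oplus\chi}$ with
$$\eta(\beta)=\omega(a)=\varepsilon(\nu_E\beta^{-1}),\qquad \eta(\chi)=s\,\omega(a)=\varepsilon(\nu_E\chi^{-1}).$$
So the restrictions of $\pi_+$ and $\pi_-$ are direct sums of irreducible representations. Together they contain this member of each $\Pi_{\beta\oplus\chi}$ exactly once, and nothing else. Both parts of the theorem follow. ∎

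## 7. Complement: the tempered companion

Haan's Theorem 4.1 also treats the parameter $\phi'=\nu_E\oplus(\chi\boxtimes S_2)$. We recover that case without the tempered Gan–Gross–Prasad theorem. In this section only, we quote the classical description of the packet [R1, §§12.2 and 13.1], [GR]. On $U(V_3^s)$ it has two members.

- The generic discrete series $\pi_s^{\rm ds}$ is the kernel of the map $I=\operatorname{Ind}(\chi|\cdot|^{1/2}\otimes\nu)\to\pi_s$.
- The supercuspidal $\pi_s^{\rm sc}$ is $\Omega_{aV_3^s}[\sigma]$ for the class of $a$ that does not give $\pi_s$.

The generic member has $\eta(\chi\boxtimes S_2)=1$ [GI, §2.4]. So $\pi_s^{\rm sc}$ has $\eta(\chi\boxtimes S_2)=-1$ and $\eta(\nu_E)=-s$.

**Proposition 6.** *Let $\beta\ne\chi$, and put $\varepsilon'=\varepsilon(\nu_E\beta^{-1})$ and $\varepsilon''=\varepsilon(\nu_E\chi^{-1})$. Exactly one relevant pair $(\pi,\tau)\in\Pi_{\phi'}\times\Pi_{\beta\oplus\chi}$ has $\operatorname{Hom}(\pi,\tau)\neq0$, and this space is one-dimensional. The pair is given by*
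$$\pi=\pi_s^{\rm sc},\qquad s=-\varepsilon'\varepsilon'',\qquad \eta_\tau(\beta)=\varepsilon',\qquad\eta_\tau(\chi)=-\varepsilon''.$$

This is formula (4.2) of [H1].

*Proof.* For $\pi_s^{\rm sc}$, apply (8) and Proposition 5 with $\omega(a)=-s\varepsilon''$. This gives exactly the stated pair. It remains to show that $\pi_s^{\rm ds}$ contributes nothing.

Let $H=U(V_2^s)$ and $\tau=\Omega_{aV_2^s}[\mu]$, where $a$ is now arbitrary and $\mu_E=\beta\chi$. If $s=+1$, the functions in $\tau$ vanish at $0$ because $\mu\ne\chi_1$, so (5) shows that its Jacquet module is zero. Thus for either $s$, $\tau$ is cuspidal. Since the centre is compact, $\tau$ is unitary and $\operatorname{Hom}_H(-,\tau)$ is exact.

View $I$ as sections of a line bundle on the isotropic lines of $V_3^s=L_d\oplus L_{-1}\oplus L_1$. The lines inside $V_2^s$, if there are any, contribute a principal series of $H$, which has no nonzero map to $\tau$. The other lines form the open orbit of $E(0,1,1)$. Its stabilizer $U(L_d)$ acts on the fibre by $\nu$. By Frobenius reciprocity, $\dim\operatorname{Hom}_H(I,\tau)$ is therefore the multiplicity of $\nu$ in $\tau|_{U(L_d)}$.

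By (6), this multiplicity is 1 if $\varepsilon_\nu=\omega(ad)$ and $\varepsilon_{\mu\nu^{-1}}=\omega(-a)$, and is 0 otherwise. Since $\varepsilon_{\mu\nu^{-1}}=\varepsilon(\beta\nu_E^{-1})=\omega(-1)\varepsilon'$, these conditions say that $\omega(a)=s\varepsilon''=\varepsilon'$. By §6 it follows that
$$\dim\operatorname{Hom}_H(I,\tau)=\dim\operatorname{Hom}_H(\pi_s,\tau).$$
Exactness gives $\operatorname{Hom}_H(\pi_s^{\rm ds},\tau)=0$. ∎
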